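\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}

\title{The Boundary Fluid of Holographic Turbulence\\ in a Large Number of Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the fluid dual to an AdS black brane to all orders in derivatives and in $1/d$. Its stress tensor is an explicit linear filter applied to a second conserved tensor, whose nonlinear constitutive relation contains at most $2N+2$ derivatives at order $d^{-N}$. This extends the known truncation of large $d$ hydrodynamics to every order in $1/d$. At $d=\infty$ the filter is a Gaussian convolution with a time delay. We use it to obtain the boundary constitutive relation in closed form, and show that this relation does not truncate in any fluid frame. We also relate the boundary momentum spectrum to horizon data at arbitrary Mach number.
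\end{abstract}

\section{Introduction and Summary}

Few descriptions of turbulent flow are both simple and derived from a microscopic theory. Holography supplies a candidate. The flow of a strongly coupled conformal fluid is encoded in a black brane \cite{BHMR}, and the horizon of that brane can become turbulent \cite{ACL}. When the boundary dimension $d$ is large, the horizon dynamics reduces to \cite{EST,EILST,HSY}
\begin{equation}\label{E:eff}
\partial_t a-\nabla^2a=-\partial_if^i\,,\qquad
\partial_tf^i-\nabla^2f^i=-\partial^ia-\partial_j\Big(\frac{f^if^j}{a}\Big)\,.
\end{equation}
Rozali, Sabag and Yarom \cite{RSY} matched \eqref{E:eff} to second order conformal hydrodynamics in a special frame. They concluded that the derivative expansion truncates at large $d$, and used \eqref{E:eff} to study decaying turbulence. Andrade, Pantelidou and Withers \cite{APW} then wrote \eqref{E:eff} as the exact conservation law of a second order tensor of Landau form. Driven turbulence was studied in \cite{APSW}.

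Two questions remain. One is whether the truncation persists at every order in $1/d$. The other is whether the truncated tensor is the stress tensor of the field theory. Equations \eqref{E:eff} are derived in a layer of thickness $1/d$ around the horizon, while the stress tensor is measured at the boundary. We show that the answer to the first question is yes, and that the answer to the second is no.

In section \ref{S:hydro} we define a conserved tensor $\cT^{\mu\nu}$ by applying a Bessel function of the wave operator to the boundary stress tensor $T^{\mu\nu}$. Our main result, derived in section \ref{S:holo}, is that the transport coefficients of $\cT^{\mu\nu}$ are analytic in $1/d$ and that its constitutive relation has at most $2N+2$ derivatives at order $d^{-N}$. The rate of growth with $N$ is optimal (appendix \ref{A:shear}), and the coefficients are multiple zeta values (appendix \ref{A:mzv}).

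At leading order $\cT^{\mu\nu}$ is the tensor of \cite{APW}, and
\begin{equation}\label{E:gauss}
T^{\mu\nu}(t+1,x)=\int\frac{d^py}{(2\pi)^{p/2}}\,e^{-|x-y|^2/2}\,\cT^{\mu\nu}(t,y)\,,
\end{equation}
where $p$ is the number of directions on which the flow depends. In section \ref{S:flows} we use \eqref{E:gauss} to sum the nonlinear derivative expansion of $T^{\mu\nu}$. The stress tensor given in \cite{RSY} is correct through second order, but there are infinitely many further terms and no change of frame removes them. We also derive inequalities valid for every flow, and test \eqref{E:gauss} against the exact rotating solution. In section \ref{S:geometry} we identify a horizon quantity that determines the boundary momentum spectrum at any Mach number.

Several earlier works bear directly on these results. The effective equations have been computed to a few orders in $1/d$, and each order was seen to be local; see \cite{ELMST,CHM} and the review \cite{EH}. An order by order algorithm for the membrane expansion is described in \cite{DDMMS}. The idea that the boundary stress tensor is a linear image of a local membrane stress tensor is due to Dandekar et al.\ \cite{DKMMMS}. They evaluated this image through second order in derivatives and pointed out that the boundary equations appear nonlocal. Recently J\"arvinen, Putra and Weissman \cite{JPW} extracted a Fefferman--Graham tensor from the near horizon solution, and remarked that the large $d$ and boundary limits seem not to commute. For pure gravity their tensor is our leading order $\cT^{\mu\nu}$. To our knowledge, the all orders bound, the exact filter and the resummed constitutive relation have not appeared before.

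Our statements concern the hydrodynamic expansion, term by term and to all orders. We make no claim about its convergence at finite $d$, or about non-hydrodynamic modes. At $d=\infty$ the expansion is summed by \eqref{E:gauss}.

\section{The Large $d$ Limit of the Boundary Stress Tensor}\label{S:hydro}

Let $\alpha=1/d$, and write the flat boundary metric as
\begin{equation}
ds^2=-dt^2+\alpha\,(dx^idx^i+dx_\perp^2)\,.
\end{equation}
The flow depends on $t$ and on $p$ coordinates $x^i$. It is invariant under translations and rotations of the $n=d-1-p$ coordinates $x_\perp$. We hold $p$ fixed as $d\to\infty$, move the indices $i,j$ with $\delta_{ij}$, and write $\Box=d\,\nabla^2-\partial_t^2$. The AdS radius is one, and a static brane with horizon radius $r_h$ has $T^{00}=r_h^d$.

By the constitutive relation of a conserved tensor we mean its $ij$ components, expressed through its $00$ and $0i$ components and their spatial derivatives. Time derivatives are eliminated using conservation. We expand in both derivatives and velocity, and take $d\to\infty$ coefficient by coefficient. Set $\epsilon=T^{00}$ and $\beta^i=T^{0i}/T^{00}$. At $d=\infty$ these are the Landau frame variables.

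The holographic stress tensor is known through second order for every $d$ \cite{HY,BLMMS}. With $\Gamma_{ij}=\partial_i\beta_j$, $\Sigma=\Gamma+\Gamma^T$, $A=\Gamma-\Gamma^T$ and $D_t=\partial_t+\beta\cdot\nabla$, its large $d$ limit is
\begin{equation}
T^{ij}=\epsilon\Big[1+\beta\beta-\Sigma+\tfrac12D_t\Sigma+\tfrac12\Sigma^2-\tfrac14(A\Sigma-\Sigma A)\Big]^{ij}+O(\partial^3)\,;
\end{equation}
see \cite{RSY}. The Euler equation gives $D_t\Gamma=-\nabla\nabla\ln\epsilon-\Gamma^2$ at this order. Hence
\begin{equation}\label{E:second}
T^{ij}=\epsilon\big[\delta^{ij}+\beta^i\beta^j-\partial^i\beta^j-\partial^j\beta^i-\partial^i\partial^j\ln\epsilon+\partial_l\beta^i\partial_l\beta^j\big]+O(\partial^3)\,.
\end{equation}

We now define, at any $d$,
\begin{equation}\label{E:defT}
\cT^{\mu\nu}(t,x)=K\,T^{\mu\nu}(t+1,x)\,,\qquad
K={}_0F_1\Big(;\frac d2-1;-\frac\Box4\Big)\,.
\end{equation}
This tensor is symmetric and conserved. The shift in time has no effect on its constitutive relation and will matter only in section \ref{S:geometry}. Explicitly,
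\begin{equation}
K=\sum_{j\ge0}\frac{1}{j!}\Big(-\frac{\nabla^2-\alpha\partial_t^2}{2}\Big)^j\prod_{l=0}^{j-1}\frac1{1+2(l-1)\alpha}\,.
\end{equation}
Each Taylor coefficient in $\alpha$ of the product is a polynomial in $j$. So at each order in $\alpha$, the inverse of $K$ is $e^{\nabla^2/2}$ times a differential operator of finite order:
\begin{equation}\label{E:Kinv}
K^{-1}=e^{\nabla^2/2}\Big[1+\alpha\Big(\nabla^2+\tfrac14\nabla^4-\tfrac12\partial_t^2\Big)+O(\alpha^2)\Big]\,.
\end{equation}

Let $a=\cT^{00}$ and $w^i=\cT^{0i}/\cT^{00}$. Consider a monomial in $w$, the spatial derivatives of $w$, and the spatial derivatives of $\ln a$. Its \emph{weight} $\Delta$ is the number of derivatives plus the number of factors of $w$.

\medskip\noindent\textbf{Main result.} \emph{The constitutive relation for $\cT^{ij}/a$ contains only monomials of even weight. For all large enough $d$, the coefficient of a given monomial of weight $\Delta$ is
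\begin{equation}\label{E:coef}
\alpha^{\Delta/2-1}\,c(\alpha,a)\,,
\end{equation}
where $c$ is holomorphic near $\alpha=0$ and its Taylor coefficients are polynomials in $\ln a$. The term of weight zero is $\delta^{ij}/(1-\alpha)$. Consequently
\begin{equation}\label{E:main}
\cT^{ij}=a\sum_{N\ge0}d^{-N}\tau_N^{ij}\,,
\end{equation}
where $\tau^{ij}_N$ is a finite sum of monomials of weight at most $2N+2$, with coefficients polynomial in $\ln a$.}

\medskip
Thus the equations of motion at order $d^{-N}$ contain at most $2N+3$ derivatives. They are fixed by the first $2N+2$ orders of the derivative expansion. The boundary stress tensor is then recovered from \eqref{E:Kinv}.

Let us apply this to $N=0$. Dropping the time shift, we have $a=\epsilon-\frac12\nabla^2\epsilon$ and $aw=\epsilon\beta-\frac12\nabla^2(\epsilon\beta)$, up to four derivatives. The identity
\begin{equation}\label{E:identity}
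\nabla^2(\epsilon\beta^i\beta^j)=\beta^i\nabla^2(\epsilon\beta^j)+\beta^j\nabla^2(\epsilon\beta^i)-\beta^i\beta^j\nabla^2\epsilon+2\epsilon\,\partial_l\beta^i\partial_l\beta^j
\end{equation}
gives
\[
(1-\tfrac12\nabla^2)(\epsilon\beta^i\beta^j)=aw^iw^j-\epsilon\,\partial_l\beta^i\partial_l\beta^j+O(\partial^4)\,.
\]
So $K$ cancels the last term of \eqref{E:second}, and
\begin{equation}\label{E:tau0}
\tau_0^{ij}=\delta^{ij}+w^iw^j-\partial^iw^j-\partial^jw^i-\partial^i\partial^j\ln a\,.
\end{equation}
By the main result there are no terms with three or more derivatives, so \eqref{E:tau0} is exact. In terms of $f=aw+\nabla a$ it reads
\begin{equation}\label{E:Tf}
\cT^{00}=a\,,\qquad\cT^{0i}=f^i-\partial^ia\,,\qquad
\cT^{ij}=a\delta^{ij}+\frac{f^if^j}{a}-\partial^if^j-\partial^jf^i+\partial^i\partial^ja\,,
\end{equation}
and its conservation is \eqref{E:eff}. The leading term of \eqref{E:Kinv} is \eqref{E:gauss}.

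\section{Holography to All Orders in $1/d$}\label{S:holo}

We derive the main result by constructing the fluid/gravity solution at finite $d$, in a gauge where nothing is singular as $\alpha\to0$. We then find $\cT^{\mu\nu}$ in its Weyl tensor.

\subsection{The Radial Equations}

Let $v$ be an ingoing null time that equals $t$ at the boundary, and let $r$ be the area radius. Define
\begin{equation}
X^0=d\,v\,,\qquad X^i=\sqrt d\,x^i\,,\qquad r=e^{\alpha\rho}\,.
\end{equation}
In this section $\partial_\mu=\partial/\partial X^\mu$, and a prime denotes $\partial_\rho$. In Bondi--Sachs gauge the metric is $\alpha^2\hat g+\alpha\,e^{2\phi/n}dx_\perp^2$, with
\begin{equation}\label{E:bondi}
\begin{split}
\hat g&=e^{2B}\big(2r\,dX^0d\rho-r^2W(dX^0)^2\big)+r^2\gamma_{ij}(dX^i-U^idX^0)(dX^j-U^jdX^0)\,,\\
\phi&=n\alpha\rho-\tfrac12\ln\det\gamma\,.
\end{split}
\end{equation}
We write $\gamma=1+h$ and $\Phi=(B,U,W-1,h)$. Pure AdS is $\Phi=0$, and the boundary condition is $\Phi\to0$ as $\rho\to\infty$.

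Reducing the Einstein equations along $x_\perp$, as in \cite{APW}, gives
\begin{equation}\label{E:reduced}
\begin{split}
E_{MN}&\equiv\hat R_{MN}-\hat\nabla_M\hat\nabla_N\phi-\frac1n\partial_M\phi\,\partial_N\phi+\alpha\hat g_{MN}=0\,,\\
E_\perp&\equiv\hat\Box\phi+(\partial\phi)^2-n\alpha=0\,.
\end{split}
\end{equation}
Since $n\alpha=1-(p+1)\alpha$ and $1/n=\alpha/(1-(p+1)\alpha)$, all the coefficients are holomorphic at $\alpha=0$.

It suffices to solve the main equations $E_{\rho\rho}=E_{\rho i}=E_{ij}=E_\perp=0$. By the Bianchi identity the other components then reduce to conditions at $r=\infty$ (see, e.g., \cite{MW}), which express the conservation of $T^{\mu\nu}$.

Let $\mathsf E=r^{-2}\gamma^{-1}(E_{ij})$. We trade $\mathsf E$ and $E_\perp$ for the combinations
\[
\mathrm{tr}\,\mathsf E-E_\perp\,,\qquad
\mathsf E-\frac{\alpha}{1-\alpha}(\mathrm{tr}\,\mathsf E-E_\perp)\,.
\]
This change is invertible at $\alpha=0$. The main equations become
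\begin{equation}\label{E:radial}
\begin{split}
B'&=\frac{1}{8(1-\alpha)}\Big[\mathrm{tr}\big((\gamma^{-1}\gamma')^2\big)+\frac1n\big(\mathrm{tr}\,\gamma^{-1}\gamma'\big)^2\Big]\,,\\
\big(e^{\rho-2B}\gamma U'\big)'&=\ldots\,,\\
\big(e^\rho W\big)'&=e^{\rho+2B}-\frac{e^{\rho-2B}}{2(1-\alpha)}\,U'\!\cdot\gamma U'+\ldots\,,\\
\big(e^\rho W\gamma^{-1}\gamma'\big)'&=-e^{\rho-2B}\Big[U'(\gamma U')^T-\frac{\alpha}{1-\alpha}\,U'\!\cdot\gamma U'\Big]+\ldots\,.
\end{split}
\end{equation}
The first equation is exact. The dots stand for $e^\rho$ times terms containing $\partial_\mu$. We need only three properties of those terms.
\begin{enumerate}
\item[(i)] They are power series in $\Phi$ and its derivatives, polynomial in $W$, and they vanish for $\Phi=0$.
\item[(ii)] Each $\partial_\mu$ comes with one factor of $e^{-\alpha\rho}$, and there is no other explicit dependence on $\rho$. This follows from the scaling symmetry $\rho\to\rho+c$, $X\to e^{-\alpha c}X$ of \eqref{E:bondi} and \eqref{E:reduced}.
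\item[(iii)] Their numerical coefficients are rational functions of $\alpha$ that are regular at $\alpha=0$, by \eqref{E:reduced}.
\end{enumerate}

The static brane has $W=1-me^{-\rho}$. We promote $m$ to a function of $X$ and put
\begin{equation}
s=\rho-\ln m\,,\qquad W=1-e^{-s}+Y\,.
\end{equation}
Then \eqref{E:radial} takes the form
\begin{equation}\label{E:linear}
B'=S_B\,,\qquad(e^sU')'=e^sS_U\,,\qquad(e^sY)'=e^sS_Y\,,\qquad\big((e^s-1)h'\big)'=e^sS_h\,.
\end{equation}
Here $S_Y$ includes the term $2B$. Every other term in the sources either contains a $\partial_\mu$ or is at least quadratic in $(B,U,Y,h)$.

\subsection{Solution at Every Order}

We require $\Phi$ to be smooth at $s=0$, which is regularity on the future horizon. With
\[
I_U=\int_0^se^{\tilde s}S_U\,d\tilde s\,,
\]
and similarly for $I_Y$ and $I_h$, the solution of \eqref{E:linear} is
\begin{equation}\label{E:solution}
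B=-\int_s^\infty\! S_B\,d\tilde s\,,\quad
U=ue^{-s}-\int_s^\infty\! e^{-\tilde s}I_U\,d\tilde s\,,\quad
Y=e^{-s}I_Y\,,\quad
h=-\int_s^\infty\!\frac{I_h\,d\tilde s}{e^{\tilde s}-1}\,.
\end{equation}
The only homogeneous solutions allowed by the boundary conditions redefine $m(X)$ and $u^i(X)$.

Assign order one to each $\partial_\mu$ and to each factor of $u$. If $B$ is computed first at each order, \eqref{E:solution} is a recursion. The fluid/gravity solution, expanded in velocity and brought to the gauge \eqref{E:bondi}, obeys the same equations and boundary conditions. It is therefore the series generated by this recursion.

To control the dependence on $\alpha$ we introduce
\begin{equation}
\lambda=\frac{1-e^{-\alpha s}}{\alpha}\,,\qquad\frac{d\lambda}{ds}=e^{-\alpha s}=1-\alpha\lambda\,,
\end{equation}
and two classes of functions.
\begin{itemize}
\item A function $Q(s,\alpha)$ belongs to $\mathcal Q$ if, for every $\eta>0$, there is a disc around $\alpha=0$ on which the following hold. The function is holomorphic in $\alpha$ and smooth in $s\in[0,\infty)$, and it and each of its $s$ derivatives is uniformly $O(e^{-(2-\eta)s})$.
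\item A function belongs to $\mathcal F$ if it has the form
\begin{equation}
F=e^{-s}P(\lambda,\alpha)+Q\,,
\end{equation}
where $Q\in\mathcal Q$, and $P$ is a polynomial in $\lambda$ with coefficients holomorphic at $\alpha=0$. We call $e^{-s}P$ the leading part of $F$.
\end{itemize}

Both classes are preserved by $\partial_s$ and by multiplication by $e^{-\alpha s}$. Since $|\lambda|\le se^{|\alpha|s}$, the product of two elements of $\mathcal F$ lies in $\mathcal Q$. Both classes are also preserved by $\int_s^\infty$. For the leading part this requires inverting $1-(1-\alpha\lambda)\partial_\lambda$ on polynomials of bounded degree. That operator is triangular with diagonal entries $1+j\alpha$, so its inverse is regular at $\alpha=0$.

We claim that at every order $\Phi$ is a finite sum of terms
\begin{equation}\label{E:structure}
\big(\text{monomial in }u\text{ and the derivatives of }u,\ \ln m\big)\times m^{-j\alpha}\,F(s,\alpha)\,,\qquad F\in\mathcal F\,,
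\end{equation}
where $j$ is the number of derivatives in the monomial. At order zero, $W-1=-e^{-s}$ has this form.

Assume the claim at all lower orders. A derivative $\partial_\mu$ at fixed $\rho$ acts on $F$ as $-(\partial_\mu\ln m)\partial_s$. It is accompanied by $e^{-\alpha\rho}=m^{-\alpha}e^{-\alpha s}$, so it preserves the form \eqref{E:structure}. Terms in the sources that are nonlinear in $\Phi$ have radial dependence in $\mathcal Q$. In particular $S_B$, and hence $B$, has radial dependence in $\mathcal Q$. All the other linear terms contain at least one $\partial_\mu$, and so at least one factor of $e^{-\alpha s}$. The radial dependence of each source is therefore
\begin{equation}
S=e^{-s}e^{-\alpha s}P(\lambda,\alpha)+Q\,.
\end{equation}
The factor $e^{-\alpha s}$ is exactly $d\lambda/ds$, so
\begin{equation}
I=\int_0^\lambda P(\tilde\lambda,\alpha)\,d\tilde\lambda+\int_0^\infty e^{\tilde s}Q\,d\tilde s-\int_s^\infty e^{\tilde s}Q\,d\tilde s\,.
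\end{equation}
The first two terms form a polynomial in $\lambda$ with holomorphic coefficients, and the third is $O(e^{-(1-\eta)s})$. Thus $e^{-s}I\in\mathcal F$. Since $I$ vanishes at $s=0$, we also have $I/(e^s-1)\in\mathcal F$. Equation \eqref{E:solution} now gives \eqref{E:structure} at the next order, and the claim follows.

\subsection{From the Bulk to the Boundary}

Define the vectors $e_z=-\partial_\rho-r^{-1}\partial_0$ and $e_\mu=r^{-1}\partial_\mu$, which are orthonormal for $\hat g$ when $\Phi=0$. Along these directions the bulk Weyl tensor is $\alpha^2\hat C$, where
\[
\hat C_{MNPQ}=\hat R_{MNPQ}+\alpha^2(\hat g_{MP}\hat g_{NQ}-\hat g_{MQ}\hat g_{NP})\,.
\]
Let
\begin{equation}\label{E:weyl}
\mathcal E_{\mu\nu}=-\frac{2\,\hat C(e_z,e_\mu,e_z,e_\nu)}{(1-\alpha)(1-2\alpha)}\,.
\end{equation}
We evaluate $\mathcal E$ in two ways.

First, $\mathcal E$ is built from $\Phi$ in accordance with (i)--(iii). It therefore has the form \eqref{E:structure}. With $z=1/r$ we have $e^{-s}=mz^d$ and $\lambda=(1-m^\alpha z)/\alpha$. So at each order the leading part of $\mathcal E$ is $z^d$ times a polynomial in $z$, of degree bounded independently of $d$. For large $d$ the remainder is $O(z^{3d/2})$.

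Second, we pass to Fefferman--Graham coordinates. Up to relative corrections $O(z^d)$, the radial coordinate is $z$ and the time is $t=v+z$. Let $\hat T_{\mu\nu}$ denote orthonormal boundary components. The boundary metric is corrected by $H_{\mu\nu}=(1-\alpha)z^d\hat T_{\mu\nu}+\ldots$ \cite{dHSS}. Because the boundary is flat, nonlinear terms start at $z^{2d}$. Below that order $H$ is transverse and traceless, and it obeys
\[
\partial_z^2H-\frac{d-1}{z}\,\partial_zH+\Box H=0\,.
\]
Hence
\begin{equation}
H_{\mu\nu}=(1-\alpha)\,z^d\,{}_0F_1\Big(;\frac d2+1;-\frac{z^2\Box}4\Big)\hat T_{\mu\nu}+O(z^{2d})\,.
\end{equation}
To the same accuracy,
\[
\hat C(e_z,e_\mu,e_z,e_\nu)=-\frac{\alpha^2}{2}\,(z^2\partial_z^2-z\partial_z)H_{\mu\nu}\,.
\]
Acting on the series, and using
\[
\frac{(d+2j)(d+2j-2)}{(d/2+1)_j}=\frac{d(d-2)}{(d/2-1)_j}\,,
\]
we find
\begin{equation}\label{E:weylFG}
\mathcal E_{\mu\nu}=z^d\,{}_0F_1\Big(;\frac d2-1;-\frac{z^2\Box}4\Big)\hat T_{\mu\nu}(v+z,x)+O(z^{2d})\,.
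\end{equation}

At a fixed order in derivatives, the first term of \eqref{E:weylFG} is again $z^d$ times a polynomial in $z$ of bounded degree. For large enough $d$ both degrees are below $d/2$, so the two polynomials must coincide. We may then evaluate them at $z=1$. Comparing with \eqref{E:defT}, we conclude that \emph{$\hat\cT_{\mu\nu}$ is the leading part of $\mathcal E_{\mu\nu}$, evaluated at $r=1$.}

It follows that $\hat\cT_{\mu\nu}/m$ is a series of monomials in $u$ and the derivatives of $u$ and $\ln m$. Each coefficient is a finite sum of terms
\begin{equation}\label{E:ring}
g(\alpha)\,m^{-j\alpha}\Big(\frac{1-m^\alpha}{\alpha}\Big)^l\,,\qquad j,l\ge0\,,
\end{equation}
with $g$ holomorphic at $\alpha=0$. Such sums form a ring that is closed under $m\partial_m$. Their Taylor coefficients in $\alpha$ are polynomials in $\ln m$.

\subsection{Counting Derivatives}

It remains to change variables and eliminate time derivatives. Let $\hat w=\hat\cT^{0i}/\hat\cT^{00}=w/\sqrt d$. From the uniform brane, $a=m(1+\ldots)$ and $\hat w=u/(1-\alpha)+\ldots$, where the dots contain derivatives or higher powers of $u$. These relations can be inverted iteratively within the ring \eqref{E:ring}.

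Conservation of $\hat\cT$ then replaces $\partial_0\ln a$ and $\partial_0\hat w$ by series with coefficients in the same ring. To see that this process stops at each order, give $\hat w$ and $\partial_0$ grade one and $\partial_i$ grade two. Every term produced by a replacement has higher grade, with the single exception
\[
\partial_0\hat w_i\to-\frac{\alpha}{1-\alpha}\,\partial_i\ln a\,.
\]
That term keeps the grade and removes a time derivative. So each monomial in the final expression receives finitely many contributions.

We have shown that $\hat\cT^{ij}/a$ is a series in $\hat w$ and the $X^i$ derivatives of $\hat w$ and $\ln a$, with coefficients $c(\alpha,a)$ of the form \eqref{E:ring}. Each derivative and each velocity carries one vector index, so invariance under $X^i\to-X^i$ allows only even weights. The term of weight zero is the equilibrium pressure, $\delta^{ij}/(d-1)$. Finally,
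\begin{equation}
\frac{\partial}{\partial X^i}=\alpha^{1/2}\frac{\partial}{\partial x^i}\,,\qquad\hat w=\alpha^{1/2}w\,,\qquad\cT^{ij}=\alpha^{-1}\hat\cT^{ij}\,.
\end{equation}
This gives \eqref{E:coef} and completes the derivation of the main result.

\section{Analysis of Large $d$ Boundary Flows}\label{S:flows}

From now on $d=\infty$, and derivatives are again taken with respect to $t$ and $x^i$. We write $G=e^{\nabla^2/2}$. In this section we suppress the time shift, so that $T^{\mu\nu}=G\,\cT^{\mu\nu}$.

\subsection{The Constitutive Relation to All Orders}

The only nonlinear term in \eqref{E:Tf} is $f^if^j/a$. Under $G$ the ordinary product becomes the commutative and associative product
\begin{equation}
F_1\star F_2=G\big(G^{-1}F_1\;G^{-1}F_2\big)=\sum_{j\ge0}\frac1{j!}\,\partial_{l_1}\!\cdots\partial_{l_j}F_1\;\partial_{l_1}\!\cdots\partial_{l_j}F_2\,.
\end{equation}
Indeed, on plane waves both sides equal the ordinary product times $e^{-k_1\cdot k_2}$. This is the Yeo--Leonard series of large eddy simulation; see \cite{CWJ}.

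Let $L=\ln\epsilon$ and $V=\beta+\nabla L$, so that $\epsilon=Ga$ and $\epsilon V=Gf$. Let $\epsilon^{\star-1}=1/\epsilon+\ldots$ be the inverse of $\epsilon$ with respect to $\star$. Applying $G$ to \eqref{E:Tf} gives the complete Landau frame constitutive relation:
\begin{equation}\label{E:closed}
\begin{split}
T^{ij}&=\epsilon\big[\delta^{ij}+\beta^i\beta^j-\partial^i\beta^j-\partial^j\beta^i-\partial^i\partial^jL+C^{ij}\big]\,,\\
\epsilon\,C^{ij}&=(\epsilon V^i)\star(\epsilon V^j)\star\epsilon^{\star-1}-\epsilon V^iV^j\,.
\end{split}
\end{equation}

To expand this, set $\epsilon_\sigma=e^{\sigma\nabla^2/2}a$ and $\epsilon_\sigma V_\sigma=e^{\sigma\nabla^2/2}f$. By \eqref{E:identity},
\[
\big(\partial_\sigma-\tfrac12\nabla^2\big)(\epsilon_\sigma V^i_\sigma V^j_\sigma)=-\epsilon_\sigma\,\partial_lV^i_\sigma\,\partial_lV^j_\sigma\,.
\]
Integrating in $\sigma$, as was done for incompressible flow in \cite{Johnson}, we obtain
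\begin{equation}
\epsilon\,C^{ij}=\int_0^1d\sigma\;e^{(1-\sigma)\nabla^2/2}\big(\epsilon_\sigma\,\partial_lV^i_\sigma\,\partial_lV^j_\sigma\big)\,.
\end{equation}
Inserting $V_\sigma=V-(1-\sigma)(\frac12\nabla^2V+\nabla L\cdot\nabla V)+\ldots$, and the analogous expansion of $\epsilon_\sigma$, gives
\begin{equation}\label{E:Cexp}
C^{ij}=\partial_lV^i\partial_lV^j+\tfrac12\,\partial_l\partial_qV^i\,\partial_l\partial_qV^j-\partial_lV^i\,\partial_l\partial_qL\;\partial_qV^j+O(\partial^6)\,.
\end{equation}
This contains every term through fifth order. For example, the third order part of $T^{ij}$ is
\[
\epsilon\,(\partial_l\beta^i\,\partial_l\partial^jL+\partial_l\beta^j\,\partial_l\partial^iL)\,.
\]
The stress tensor of \cite{RSY}, with holographic transport coefficients, is $\cT^{\mu\nu}$ plus $\frac12\nabla^2$ of the terms in \eqref{E:Tf} without derivatives. It consists of the terms of $G\cT^{\mu\nu}$ with at most two derivatives.

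\subsection{No Frame Truncates the Boundary Stress Tensor}

Let $p\ge2$. A frame is a choice of variables $\tilde\epsilon=\epsilon+O(\partial)$ and $\tilde\beta=\beta+O(\partial)$, given by $O(p)$ covariant derivative expansions. Suppose that in some frame all components of $T^{\mu\nu}$ are polynomial in finitely many space and time derivatives of $\tilde\epsilon$ and $\tilde\beta$, with coefficients that are smooth functions of these variables. We show that this is impossible.

Equations \eqref{E:eff} are solved by $a=1$ and $f^i=\delta^i_2\,\psi(t,x^1)$ whenever $\partial_t\psi=\partial_1^2\psi$. The corresponding boundary flow has $\beta^i=\delta^i_2\,b$ with $b=G\psi$, and
\begin{equation}
T^{00}=1\,,\qquad T^{01}=0\,,\qquad T^{02}=b\,,\qquad T^{22}=1+b\star b=1+\sum_{j\ge0}\frac{(\partial_1^jb)^2}{j!}\,.
\end{equation}
The last expression already shows that the Landau frame expansion does not terminate. Now take
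\[
b=b_1e^{ik_1x^1-k_1^2t}+b_2e^{ik_2x^1-k_2^2t}\,.
\]
The coefficient of $b_1b_2$ in $T^{22}$ is $2e^{-k_1k_2}$ times the product of the two waves.

Compute the same coefficient in the supposed frame. Reflection symmetry makes $\tilde\beta^2$ odd in $b$, makes $\tilde\epsilon$ and $\tilde\beta^1$ even in $b$, and sets the other components of $\tilde\beta$ to zero. At linear order, $T^{02}=b$ fixes each mode of $\tilde\beta^2$ to be that of $b$ divided by a polynomial in $k$, which equals one at $k=0$.

At order $b_1b_2$, the conditions $T^{00}=1$ and $T^{01}=0$ are two linear equations for $\tilde\epsilon$ and $\tilde\beta^1$. Their matrix is polynomial in $k_1,k_2$ and equals the identity at $k_1=k_2=0$. Their sources are rational functions. Hence the coefficient of $b_1b_2$ in $T^{22}$ is a rational function of $k_1$ and $k_2$. Since $e^{-k_1k_2}$ is not rational, no such frame exists.

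\subsection{Inequalities}

Consider any solution of \eqref{E:eff} with $a>0$ for which the convolutions converge, for instance a smooth periodic one. At each $x$ define the probability measure
\begin{equation}
d\mu_x(y)=\frac{e^{-|x-y|^2/2}\,a(y)\,d^py}{(2\pi)^{p/2}\,\epsilon(x)}\,.
\end{equation}
Its averages obey $\partial_l\langle F\rangle=\mathrm{Cov}(y^l,F)$ for any function $F(y)$. We have $\nabla L=\langle y\rangle-x$ and $V=\langle f/a\rangle$. Therefore
\begin{equation}
\mathrm{Cov}(y^l,y^q)=\delta_{lq}+\partial_l\partial_qL\,,\qquad
\mathrm{Cov}\Big(y^l,\frac{f^i}a\Big)=\partial_lV^i\,,\qquad
\mathrm{Cov}\Big(\frac{f^i}a,\frac{f^j}a\Big)=C^{ij}\,.
\end{equation}
The first matrix is positive definite, and the joint covariance matrix is positive semidefinite. Taking the Schur complement gives the matrix inequalities
\begin{equation}\label{E:ineq}
1+\nabla\nabla\ln\epsilon>0\,,\qquad
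C^{ij}\ \ge\ \partial_lV^i\,\big[(1+\nabla\nabla\ln\epsilon)^{-1}\big]_{lq}\,\partial_qV^j\ \ge\ 0\,.
\end{equation}
The lower bound on $C$ is attained exactly when $f/a$ is an affine function of position. The statement $C\ge0$ is the familiar realizability condition for a positive filter \cite{VGK}.

These inequalities hold at every Reynolds and Mach number. The first says that no peak of boundary energy density is as sharp as a Gaussian of unit variance. For uniform density and affine velocity, $C^{ij}=\partial_l\beta^i\partial_l\beta^j$ exactly. Boost invariant flow is of this type, in agreement with the finding of \cite{CHM} that second order hydrodynamics captures it at leading order.

\subsection{Rigid Rotation}

An exact solution tests \eqref{E:gauss} at all orders in derivatives. A conformal fluid rotating rigidly with angular velocity $\Omega$ is dual to a locally Kerr--AdS metric. Its stress tensor is exactly that of a perfect fluid, with energy density proportional to the $d$th power of the Lorentz factor \cite{BLMMS}. At $d=\infty$, with $x$ in the plane of rotation, this means
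\begin{equation}\label{E:kerr}
\epsilon\propto e^{\Omega^2|x|^2/2}\,,\qquad T^{ij}=\epsilon(\delta^{ij}+\beta^i\beta^j)\,.
\end{equation}

On the horizon, take $a=e^{c|x|^2/2}$ with $0<c<1$, and let $w$ be a rigid rotation with angular velocity $\Omega_h$. In the plane, \eqref{E:tau0} gives $\tau_0^{ij}=(1-c)\delta^{ij}+w^iw^j$. Conservation requires $\Omega_h^2=c(1-c)$.

The measure $\mu_x$ is Gaussian, with mean $x/(1-c)$ and variance $1/(1-c)$. So $\beta=\langle w\rangle$ is a rigid rotation with $\Omega=\Omega_h/(1-c)$. Moreover,
\begin{equation}
\epsilon\propto\exp\frac{c|x|^2}{2(1-c)}=e^{\Omega^2|x|^2/2}\,,\qquad
\frac{T^{ij}}\epsilon-\beta^i\beta^j=\Big(1-c+\frac{\Omega_h^2}{1-c}\Big)\delta^{ij}=\delta^{ij}\,.
\end{equation}
This is \eqref{E:kerr}. We also find $\Omega_h=\Omega/(1+\Omega^2)$, which is the flat boundary limit of the Kerr--AdS horizon angular velocity \cite{GPP} at $r_h=1$. Neither the pressure nor the density profile would come out correctly if $\cT^{\mu\nu}$ were taken to be the boundary stress tensor.

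\section{Geometrizing the Turbulent Spectrum}\label{S:geometry}

We first identify $a$ and $w$ geometrically, returning briefly to the coordinates of section \ref{S:holo}. There $u$ and $\partial_i$ scale as $\alpha^{1/2}$, while $\partial_0$ scales as $\alpha$. The function $W$ does not appear in $E_{\rho i}$, so $S_U$ vanishes at first order. The first order parts of $Y$ and $h$ are proportional to $\partial_0\ln m$. Up to $O(\alpha)$, therefore,
\begin{equation}\label{E:lowest}
\hat g=2\,dX^0d\rho-(dX^0)^2+dX^idX^i+me^{-\rho}\big((dX^0)^2-2u_i\,dX^0dX^i\big)\,.
\end{equation}
The leading part of \eqref{E:weyl} is given by the Riemann tensor of \eqref{E:lowest}, linearized about flat space. It is
\[
\mathcal E_{00}=me^{-\rho}\,,\qquad\mathcal E_{0i}=-(mu_i-\partial_im)e^{-\rho}\,.
\]
Thus $a=m$ and $\hat w_i=u_i-\partial_i\ln m$.

The horizon of \eqref{E:lowest} is at $\rho=\ln m$, and its area density is $m$. Raising the index on $d(\rho-\ln m)$ shows that its generators move with velocity $dX^i/dX^0=u_i-\partial_i\ln m$. So \emph{$a$ is the area density of the horizon and $w$ is the velocity of its generators}, both at advanced time $v$. The shift in \eqref{E:gauss} is the time light takes to travel from the boundary to the horizon.

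Now place the flow on a torus. Denote by $\tilde F(k)=\int Fe^{-ik\cdot x}d^px$ the Fourier transform. Equation \eqref{E:gauss} gives
\begin{equation}\label{E:spectrum}
\big|\tilde T^{0i}(t+1,k)\big|^2=e^{-k^2}\,\big|\widetilde{aw^i}(t,k)\big|^2\,.
\end{equation}
The spectrum of the horizon area current thus determines the boundary momentum spectrum, mode by mode and at every Mach number.

In the incompressible regime, \cite{ACL,RSY} relate the horizon curvature power spectrum to the velocity spectrum by $\mathcal A\propto k^2E$. When $E$ is the spectrum of the boundary fluid, \eqref{E:spectrum} turns this into
\[
\mathcal A(t,k)\propto k^2e^{k^2}E(t+1,k)\,.
\]

There is also an ultraviolet bound. For smooth solutions, conservation of \eqref{E:tau0} implies the standard identity
\begin{equation}
\frac{d\mathcal H}{dt}=-\frac12\int a\,(\partial_iw_j+\partial_jw_i)^2\,,\qquad
\mathcal H=\int\Big(\frac{a|w|^2}2+\frac{|\nabla a|^2}{2a}+a\ln\frac a{\bar a}\Big)\,,
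\end{equation}
where $\bar a$ is the mean of $a$. To verify it, contract the momentum equation with $w$ and use $\partial_j(a\,\partial_i\partial_j\ln a)=2a\,\partial_i(\nabla^2\sqrt a/\sqrt a)$. The last two terms of $\mathcal H$ have non-negative integrals. The Cauchy--Schwarz inequality then gives
\begin{equation}
\sum_i\big|\tilde T^{0i}(t+1,k)\big|^2\le2\,\mathcal H(0)\,e^{-k^2}\int a\,,\qquad t\ge0\,.
\end{equation}
However strongly the horizon is stirred initially, the boundary spectrum has a Gaussian cutoff at a fixed wavenumber.

Whether this cutoff lies in the inertial range depends on the flow. In our units the viscosity and the speed of sound are both one. A flow with Reynolds number $Re$ and Mach number $M$ therefore has size $Re/M$, and the usual dimensional estimate places the dissipation scale at $k\sim M\,Re^{-1/4}$. The filter should be unimportant when $M^4\ll Re$, which includes all subsonic turbulence.

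It is not negligible for the supersonic runs of \cite{RSY}. At $Re=750$ they report Kolmogorov scaling between mode numbers $4$ and $30$. For $M=1$ the box has length $750$, and $e^{-k^2}$ stays above $0.93$ on that range. For $M=10$ the box has length $75$, and $e^{-k^2}$ falls from $0.89$ to $0.002$. In the second case the horizon and boundary momentum spectra cannot both be power laws over that range.

\section{Summary and Outlook}

We have written the holographic stress tensor as an explicit filter acting on a conserved tensor whose derivative expansion truncates at every order in $1/d$. At leading order the second tensor describes the horizon, and the field theory sees a delayed Gaussian average of it. This gives the whole nonlinear derivative expansion at $d=\infty$, and shows that the truncation applies to the equations of motion but not to the boundary stress tensor. It also means that existing solutions of \eqref{E:eff} can be converted to field theory observables with a single convolution.

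Flatness of the boundary was used in \eqref{E:weylFG}. With a curved boundary metric, as needed for gravitational driving, the source must also be propagated to the horizon. It would be useful to find the corresponding filter. We have also not determined the exact number of derivatives needed at order $d^{-N}$ in the best frame. For $N\ge2$ our results place it between $2N$ and $2N+3$.

\appendix
\section{The Number of Derivatives Grows with the Order}\label{A:shear}

Let $p\ge2$. Once the equations of motion are solved for time derivatives, the linearized equation for a transverse velocity is the shear dispersion relation. This relation does not depend on the frame. We show that its term of order $d^{-N}$ has degree exactly $2N$ in $k$, for every $N\ge2$. The first few orders were computed in \cite{ESTq}.

Take $r_h=1$, and let $W_0=1-e^{-\rho}$ and $\partial_*=r^2W_0\partial_r$. The vector master equation \cite{KI} can be written as
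\begin{equation}
r^{d-1}\partial_*(r^{1-d}\partial_*\varphi)+(\omega^2-d\,k^2W_0)\varphi=0\,.
\end{equation}
A flat boundary metric excludes the solution growing as $r^{d-2}$. Set $\varphi=e^{-i\omega r_*}\chi$, with $\chi$ regular at the horizon, and define $\nu=i\alpha\omega$ and $\kappa=\alpha k^2$. Then
\begin{equation}
(W_0\chi')'-(1-2\alpha)W_0\chi'-2\nu e^{-\alpha\rho}\chi'+\big[(1-\alpha)\nu e^{-\alpha\rho}-\kappa e^{-2\alpha\rho}\big]\chi=0\,.
\end{equation}
At $\alpha=0$ the hydrodynamic solution is $\chi=1$, $\nu=\kappa$. Writing $\chi=1+\alpha\chi_1+\ldots$ and $\nu=\kappa+\alpha\nu_1+\ldots$, we find
\begin{equation}
(\mu W_0\chi_1')'=\mu\,(\kappa-\kappa\rho-\nu_1)\,,\qquad\mu=e^{-\rho}(e^\rho-1)^{-2\kappa}\,.
\end{equation}
For small $\kappa$ the left hand side integrates to zero over $0<\rho<\infty$. With $y=e^{-\rho}$, the measure $\mu\,d\rho$ becomes $y^{2\kappa}(1-y)^{-2\kappa}dy$. The mean of $\rho$ in this measure is $\Psi(2)-\Psi(1+2\kappa)$, where $\Psi$ is the digamma function. Therefore
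\begin{equation}
\nu_1=\kappa\big[\Psi(1+2\kappa)-\Psi(1)\big]=\sum_{N\ge2}(-1)^N2^{N-1}\zeta(N)\,\kappa^N\,.
\end{equation}
A term $\alpha^j\kappa^l$ in $\nu$ contributes $\alpha^{j+l-1}k^{2l}$ to $i\omega$. For $N\ge2$, the highest power of $k$ at order $\alpha^N$ thus comes from $j=1$. It is
\[
(-1)^N2^{N-1}\zeta(N)\,k^{2N}\,,
\]
which never vanishes.

\section{The Coefficients Are Multiple Zeta Values}\label{A:mzv}

Let $\mathcal Z$ be the algebra over the rationals spanned by $1$ and the multiple zeta values. We show that the numerical coefficients in every $\tau_N^{ij}$ belong to $\mathcal Z$.

Put $y=e^{-s}$. Let $\mathcal P$ be the algebra over $\mathcal Z$ generated by $y^{\pm1}$, $(1-y)^{-1}$, and the iterated integrals of $dy/y$ and $dy/(1-y)$, including $\ln y$. We use two known facts \cite{RV,Brown}. The algebra $\mathcal P$ is closed under differentiation and under taking primitives. The expansions of its elements at $y=0$ and at $y=1$, in powers and logarithms, have coefficients in $\mathcal Z$. In particular, $\mathcal P$ is closed under convergent integrals from either endpoint.

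The Taylor coefficients in $\alpha$ of $e^{-\alpha s}$ are polynomials in $\ln y$ with rational coefficients. Those of the numerical coefficients in \eqref{E:reduced} are rational numbers. The uniform bounds defining $\mathcal Q$ allow us to expand \eqref{E:solution} in $\alpha$ under the integrals. By induction, every Taylor coefficient of every function $F$ in \eqref{E:structure} lies in $\mathcal P$. The same then holds for $\mathcal E_{\mu\nu}$.

By Cauchy's estimate, the Taylor coefficients of an element of $\mathcal Q$ are $O(y^{3/2})$. The leading part of $F$ therefore consists of the terms $y\ln^jy$ in its expansion at $y=0$, and their coefficients lie in $\mathcal Z$. The remaining steps are to set $y=m$, change variables and eliminate time derivatives. These involve only sums, products and multiplication by rational numbers, so they preserve $\mathcal Z$.

\begin{thebibliography}{99}
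\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, \emph{Nonlinear fluid dynamics from gravity}, arXiv:0712.2456.
\bibitem{ACL} A.~Adams, P.~M.~Chesler and H.~Liu, \emph{Holographic turbulence}, arXiv:1307.7267.
\bibitem{EST} R.~Emparan, R.~Suzuki and K.~Tanabe, \emph{Evolution and endpoint of the black string instability: large D solution}, arXiv:1506.06772.
\bibitem{EILST} R.~Emparan, K.~Izumi, R.~Luna, R.~Suzuki and K.~Tanabe, \emph{Hydro-elastic complementarity in black branes at large D}, arXiv:1602.05752.
\bibitem{HSY} C.~P.~Herzog, M.~Spillane and A.~Yarom, \emph{The holographic dual of a Riemann problem in a large number of dimensions}, arXiv:1605.01404.
\bibitem{RSY} M.~Rozali, E.~Sabag and A.~Yarom, \emph{Holographic turbulence in a large number of dimensions}, arXiv:1707.08973.
\bibitem{APW} T.~Andrade, C.~Pantelidou and B.~Withers, \emph{Large D holography with metric deformations}, arXiv:1806.00306.
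\bibitem{APSW} T.~Andrade, C.~Pantelidou, J.~Sonner and B.~Withers, \emph{Driven black holes: from Kolmogorov scaling to turbulent wakes}, arXiv:1912.00032.
\bibitem{ELMST} R.~Emparan, R.~Luna, M.~Mart\'inez, R.~Suzuki and K.~Tanabe, \emph{Phases and stability of non-uniform black strings}, arXiv:1802.08191.
\bibitem{CHM} J.~Casalderrey-Solana, C.~P.~Herzog and B.~Meiring, \emph{Holographic Bjorken flow at large-D}, arXiv:1810.02314.
\bibitem{EH} R.~Emparan and C.~P.~Herzog, \emph{The large D limit of Einstein's equations}, arXiv:2003.11394.
\bibitem{DDMMS} Y.~Dandekar, A.~De, S.~Mazumdar, S.~Minwalla and A.~Saha, \emph{The large D black hole membrane paradigm at first subleading order}, arXiv:1607.06475.
\bibitem{DKMMMS} Y.~Dandekar, S.~Kundu, S.~Mazumdar, S.~Minwalla, A.~Mishra and A.~Saha, \emph{An action for and hydrodynamics from the improved large D membrane}, arXiv:1712.09400.
\bibitem{JPW} M.~J\"arvinen, L.~B.~Putra and D.~Weissman, \emph{Large-D approach to nearly critical holographic matter and Yang-Mills deconfinement}, arXiv:2611.10203.
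\bibitem{HY} M.~Haack and A.~Yarom, \emph{Nonlinear viscous hydrodynamics in various dimensions using AdS/CFT}, arXiv:0806.4602.
\bibitem{BLMMS} S.~Bhattacharyya, R.~Loganayagam, I.~Mandal, S.~Minwalla and A.~Sharma, \emph{Conformal nonlinear fluid dynamics from gravity in arbitrary dimensions}, arXiv:0809.4272.
\bibitem{MW} T.~M\"adler and J.~Winicour, \emph{Bondi-Sachs formalism}, arXiv:1609.01731.
\bibitem{dHSS} S.~de~Haro, K.~Skenderis and S.~N.~Solodukhin, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, hep-th/0002230.
\bibitem{CWJ} D.~Carati, G.~S.~Winckelmans and H.~Jeanmart, J.\ Fluid Mech.\ \textbf{441} (2001) 119.
\bibitem{Johnson} P.~L.~Johnson, Phys.\ Rev.\ Lett.\ \textbf{124} (2020) 104501.
\bibitem{VGK} B.~Vreman, B.~Geurts and H.~Kuerten, J.\ Fluid Mech.\ \textbf{278} (1994) 351.
\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, \emph{The first law of thermodynamics for Kerr-anti-de Sitter black holes}, hep-th/0408217.
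\bibitem{ESTq} R.~Emparan, R.~Suzuki and K.~Tanabe, \emph{Quasinormal modes of (anti-)de Sitter black holes in the 1/D expansion}, arXiv:1502.02820.
\bibitem{KI} H.~Kodama and A.~Ishibashi, \emph{A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions}, hep-th/0305147.
\bibitem{RV} E.~Remiddi and J.~A.~M.~Vermaseren, \emph{Harmonic polylogarithms}, hep-ph/9905237.
\bibitem{Brown} F.~Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, math/0606419.
\end{thebibliography}

\end{document}
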